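\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\MN}{\mathcal{M}^0_N}
\newcommand{\w}{\omega}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the atomic decomposition\\
of weighted local Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}\quad We give a short, self-contained proof of Tang's
atomic characterization of the local Hardy spaces $h^p_\w(\Rn)$, for all
$0<p\le1$, all weights $\w\in A_\infty^{loc}$ and all admissible atoms,
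including bounded ones. A distribution is written as a telescoping series
indexed by dyadic cubes, and the cubes are sorted into families that are convex
for the inclusion of their ninefold dilates. At each point, the sum over such a
family telescopes in all generations but two, and this makes it a multiple of a
bounded atom.

\section{Introduction}

Atomic decompositions, which go back to Coifman \cite{co} and Latter \cite{la},
reduce many questions about Hardy spaces to estimates on a single cube. The
local spaces $h^p$ are due to Goldberg \cite{go}. Bui \cite{bu} treated them
with Muckenhoupt weights, and Rychkov \cite{ry} with the larger class
$A_\infty^{loc}$, whose members may grow or decay exponentially. For this class
Tang \cite[Theorem 5.1]{ta} proved that the space defined by the grand maximal
function coincides with the atomic space; see \cite{yy,inns} for extensions.
His proof uses Rychkov's comparison of radial and nontangential maximal
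functions, a Calder\'on--Zygmund decomposition with smooth partitions of unity
and two families of polynomial corrections, and a density argument.

For unweighted global spaces there is a shorter route, due to Calder\'on
\cite{ca}: one cuts a reproducing formula along the level sets of a maximal
function. Wilson \cite{wi} gave a version based on the harmonic extension, and
Song and Yan \cite{sy} one for spaces associated with operators. The closest
work to ours is that of Dekel, Kerkyacharian, Kyriazis and Petrushev
\cite{dkkp}. Most of their proof is spent on the $L^\infty$ bound for the atoms
\cite[Lemmas 2.3--2.6]{dkkp}. They first bound the part of the formula lying
between two level sets, by cases according to the position of the point. They
then bound its localizations near an arbitrary set, again by cases. Finally they
compare each atom with a difference of two localizations, using the geometry of
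neighbouring Whitney balls. Arguments with square functions, as in \cite{ct},
need only the maximal dyadic cubes of each level, but they give $L^q$ atoms with
$q<\infty$ and depend on the Littlewood--Paley characterization.

Our purpose is to prove Tang's theorem in full by an argument in which the
$L^\infty$ bound takes one paragraph. The new step is to order dyadic cubes by
the relation $9P\subset 9Q$. The sum over \emph{any} family that is convex for
this order is controlled by the maximal function (Lemma \ref{convex}), and two
monotone labels partition the cubes into convex families
(Proposition \ref{decomp}). We need no Whitney covering, smooth partition of
unity, polynomial correction, square function, dense subspace or comparison
theorem for maximal functions. Beyond basic measure and distribution theory, the
only result used without proof is Vitali's covering lemma.

Several ingredients are borrowed. The difference-of-squares formula
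\eqref{tele}, its use for telescoping, and the way its absolute convergence is
checked come from \cite{dkkp}. Resolving overlaps by an enumeration appears, for
Whitney balls, in \cite{dkkp,sy}. Convexity for ordinary inclusion is familiar
from the trees of dyadic and time-frequency analysis; see \cite{ahmtt}. The
arguments of Sections 2 and 3 are standard and are included for completeness.

Section 2 contains the facts we need about local weights and the grand maximal
function. In Section 3 we define the two spaces and estimate the maximal
function of an atom. Section 4 gives the decomposition, in which no weight
appears. The atomic characterization is deduced in Section 5.

Cubes are half-open, with sides parallel to the axes. We write $\ell(Q)$ for the
sidelength of $Q$, and $\tau Q$ for the concentric cube of sidelength
$\tau\ell(Q)$. Unless a subscript indicates otherwise, constants $C$ do not
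depend on the functions, distributions, cubes or points under consideration.

\section{Preliminaries}

A weight is a locally integrable function $\w$ on $\Rn$ that is positive almost
everywhere. We put $\w(E)=\int_E\w$ and $L^p_\w=L^p(\w\,dx)$. For $1<r<\infty$,
we say that $\w\in A_r^{loc}$ if, with $\sigma=\w^{-1/(r-1)}$,
\begin{equation}\label{Ar}
\w(Q)\,\sigma(Q)^{r-1}\le C|Q|^r
\end{equation}
for all cubes with $\ell(Q)\le1$. This condition also says that
$\sigma\in A_{r'}^{loc}$, where $1/r+1/r'=1$. By H\"older's inequality the
classes increase with $r$. Set
\[
A_\infty^{loc}=\bigcup_{r>1}A_r^{loc},\qquad
q_\w=\inf\{r>1:\ \w\in A_r^{loc}\}.
\]
Including $A_1^{loc}$, which lies in every $A_r^{loc}$, changes neither
definition.

Let $\cD=C_0^\infty(\Rn)$ and $\varphi_t=t^{-n}\varphi(\cdot/t)$. For an integer
$N\ge0$, let $\cD^0_N$ consist of the $\varphi\in\cD$ with
$\supp\varphi\subset B(0,1)$ and $\|\partial^\alpha\varphi\|_\infty\le1$ for
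$|\alpha|\le N+1$. The local grand maximal function of $f\in\cD'$ is
\[
\MN f(x)=\sup\{|\varphi_t*f(x)|:\ 0<t<1,\ \varphi\in\cD^0_N\}.
\]
In \cite{ta} it is also required that $\int\varphi\ne0$. The supremum is the
same, as one sees from $(1-\epsilon)\varphi+\epsilon\psi$ with $\psi\in\cD^0_N$,
$\int\psi\ne0$ and $\epsilon\to0$. If $\phi\in\cD$ is supported in $B(z,t)$ with
$0<t<1$, then normalizing $\varphi(y)=t^n\phi(z-ty)$ gives
\begin{equation}\label{test}
|\langle f,\phi\rangle|\le \MN f(z)
\max_{|\alpha|\le N+1}t^{n+|\alpha|}\|\partial^\alpha\phi\|_\infty .
\end{equation}

\begin{lem}\label{weights}
Let $1<r<\infty$, $\w\in A_r^{loc}$, $g\in L^r_\w$ and $L\ge1$.
\begin{enumerate}
\item[\rm(i)] If $\ell(Q)\le L$, then
$\big(|Q|^{-1}\int_Q|g|\big)^r\le C_L\,\w(Q)^{-1}\int_Q|g|^r\w$.
\item[\rm(ii)] If $\tau\ge1$ and $\tau\ell(Q)\le L$, then
$\w(\tau Q)\le C_L\tau^{nr}\w(Q)$.
\item[\rm(iii)] If $0<p\le1$ and $\w(E)<\infty$, then
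$\int_E(\MN g)^p\w\le C\,\w(E)^{1-p/r}\|g\|_{L^r_\w}^p$.
\end{enumerate}
\end{lem}

\begin{proof}
On a cube satisfying \eqref{Ar}, (i) follows from H\"older's inequality. Part
(ii) is (i) on $\tau Q$ with $g=\chi_Q$. So both hold for $L=1$, as do their
analogues for $\sigma$. If $\ell(Q)\le L$, cut $Q$ into $\lceil3L\rceil^n$ equal
cubes $P$. When two of these touch, each lies in the triple of the other, so
they have comparable $\w$-measures and comparable $\sigma$-measures. Hence
$\w(Q)\sigma(Q)^{r-1}\le C_L\,\w(P)\sigma(P)^{r-1}$. This extends \eqref{Ar} to
$Q$ and proves (i) and (ii).

If $\MN g(x)>\lambda$, then by (i) $x$ is the centre of a cube $Q$ with
$\ell(Q)<2$ and $\w(Q)\le C\lambda^{-r}\int_Q|g|^r\w$. Vitali's lemma selects
disjoint cubes of this kind whose fivefold dilates cover $\{\MN g>\lambda\}$.
By (ii),
\[
\w(E\cap\{\MN g>\lambda\})\le
\min\big\{\w(E),\ C\lambda^{-r}\|g\|^r_{L^r_\w}\big\}.
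\]
Since $p<r$, integration against $p\lambda^{p-1}d\lambda$ gives (iii).
\end{proof}

\section{The maximal and atomic definitions of Hardy spaces}

Let $\w\in A_\infty^{loc}$ and $0<p\le1$, and put
\[
s_0=\lfloor n(q_\w/p-1)\rfloor,\qquad N_{p,\w}=s_0+2 .
\]
The space $h^p_{\w,N}(\Rn)$ consists of the $f\in\cD'$ for which
$\|f\|_{h^p_{\w,N}}=\|\MN f\|_{L^p_\w}$ is finite.

A triplet $(p,q,s)_\w$ is \emph{admissible} if $q_\w<q\le\infty$ and $s\ge s_0$
is an integer. A \emph{$(p,q,s)_\w$-atom} is a function $a$ that vanishes
outside a cube $Q$, satisfies $\|a\|_{L^q_\w}\le\w(Q)^{1/q-1/p}$ and, in case
$|Q|<1$, has $\int a(x)x^\alpha dx=0$ for $|\alpha|\le s$. When
$\w(\Rn)<\infty$, a \emph{single atom} is a function with
$\|a\|_{L^q_\w}\le\w(\Rn)^{1/q-1/p}$; otherwise the only single atom is $0$.
The space $h^{p,q,s}_\w(\Rn)$ consists of the sums
$f=\sum_{i\ge0}\lambda_ia_i$, convergent in $\cD'$, where $a_0$ is a single
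atom, the other $a_i$ are $(p,q,s)_\w$-atoms and $\sum|\lambda_i|^p<\infty$. Its
quasi-norm is the infimum of $(\sum|\lambda_i|^p)^{1/p}$ over these
representations.

\begin{thm}\label{easy}
If $(p,q,s)_\w$ is admissible and $N\ge s_0$, then
$\|f\|_{h^p_{\w,N}}\le C\|f\|_{h^{p,q,s}_\w}$ for all
$f\in h^{p,q,s}_\w(\Rn)$.
\end{thm}

\begin{proof}
If $f=\sum\lambda_ia_i$ in $\cD'$, then
$(\MN f)^p\le\sum|\lambda_i|^p(\MN a_i)^p$. So it is enough to show that
$\int(\MN a)^p\w\le C$ for every atom or single atom $a\ne0$. Since
$nq_\w<p(n+s_0+1)$, we can fix $r$ with
\[
q_\w<r<q,\qquad nr<p(n+s_0+1).
\]
Let $Q$ be the cube of $a$, with $Q=\Rn$ for a single atom. H\"older's
inequality gives $\|a\|_{L^r_\w}\le\w(Q)^{1/r-1/p}$, so by
Lemma \ref{weights}(iii),
\begin{equation}\label{near}
\int_E(\MN a)^p\w\le C\big(\w(E)/\w(Q)\big)^{1-p/r}.
\end{equation}
For a single atom, take $E=\Rn$. If $Q$ is a cube with $\ell(Q)\ge1$, cut it
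into equal cubes $P$ with $1\le\ell(P)<2$ and take $E=\bigcup3P$. Then $\MN a$
vanishes off $E$, and $\w(E)\le C\w(Q)$ by Lemma \ref{weights}(ii).

Now let $\ell=\ell(Q)<1$. The integral over $2Q$ is bounded by \eqref{near}.
For $i\ge1$ and $x\in2^{i+1}Q\setminus2^iQ$, we have $\varphi_t*a(x)=0$ unless
$t>2^{i-2}\ell$. As $t<1$, only those $i$ with $2^{i+1}\ell<8$ matter.
Lemma \ref{weights}(i) gives $\|a\|_{L^1}\le C\ell^n\w(Q)^{-1/p}$. Subtracting
from $\varphi_t(x-\cdot)$ its Taylor polynomial of degree $s_0$ at the centre of
$Q$, we obtain for $\varphi\in\cD^0_N$
\[
|\varphi_t*a(x)|\le Ct^{-n}(\ell/t)^{s_0+1}\|a\|_{L^1}
\le C2^{-i(n+s_0+1)}\w(Q)^{-1/p}.
\]
By Lemma \ref{weights}(ii) with $L=8$,
\[
\int_{\Rn\setminus2Q}(\MN a)^p\w\le
C\sum_{i\ge1}2^{-ip(n+s_0+1)}2^{inr}\le C.\qedhere
\]
\end{proof}

\section{Decompositions along convex families of cubes}

In this section we fix integers $N\ge0$ and $s\ge n+N+1$, and a distribution
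$f\in\cD'$ with $\MN f<\infty$ almost everywhere.

Choose $\theta\in\cD$, supported in $B(0,1)$, such that $\int\theta u=u(0)$ for
all polynomials $u$ of degree at most $s$. For example, take $\theta=v\eta$,
where $\eta\ge0$ is a nonzero test function in $B(0,1)$ and the polynomial $v$
represents $u\mapsto u(0)$ for the inner product $\int uv\eta$ on real
polynomials of degree at most $s$. Put $S_jf=\theta_{2^{-j}}*f$. The kernel of
$S_{j+1}-S_j$ is supported in $B(0,2^{-j})$, has $L^1$ norm at most $C$, and has
vanishing moments up to order $s$. By \eqref{test},
\begin{equation}\label{S}
|S_jf(y)|\le C(2^jt)^{n+N+1}\MN f(z)
\quad\text{whenever}\quad |y-z|+2^{-j}\le t<1 .
\end{equation}

Let $j_0$ be the least integer with $10\sqrt n\,2^{-j_0}<1$. Let $\cQ_j$, the
$j$th generation, be the set of dyadic cubes of sidelength $2^{-j}$, and let
$\cQ=\bigcup_{j\ge j_0}\cQ_j$. For $j\ge j_0$ and $Q\in\cQ_j$ define
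\[
f_Q=(S_{j+1}-S_j)\big[\chi_Q\,(S_{j+1}+S_j)f\big],\qquad
m(Q)=\inf_{z\in9Q}\MN f(z)<\infty .
\]
The function $f_Q$ is supported in $3Q$ and has vanishing moments up to order
$s$. Since convolutions commute,
\begin{equation}\label{tele}
\sum_{Q\in\cQ_j}f_Q=S_{j+1}^2f-S_j^2f .
\end{equation}
Taking $t=10\sqrt n\,2^{-j}$ in \eqref{S} shows that
$|S_jf|+|S_{j+1}f|\le Cm(Q)$ on $9Q$. One more convolution gives
\begin{equation}\label{size}
|f_Q|+|S_j^2f|+|S_{j+1}^2f|\le Cm(Q)\quad\text{on }3Q,\qquad Q\in\cQ_j .
\end{equation}

\begin{lem}\label{abs}
For every $\phi\in\cD$ we have $\sum_{Q\in\cQ}|\langle f_Q,\phi\rangle|<\infty$.
Moreover, $f=S_{j_0}^2f+\sum_{Q\in\cQ}f_Q$ in $\cD'$.
\end{lem}

\begin{proof}
Let $K$ be the closed $1$-neighbourhood of $\supp\phi$. Cover $K$ by finitely
many balls $B(z,1/4)$ with $\MN f(z)<\infty$. Then \eqref{S} with $t=1/2$ gives
$|S_jf|\le C_{f,\phi}2^{j(n+N+1)}$ on $K$ for $j\ge j_0$. By Taylor's formula,
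the transpose of $S_{j+1}-S_j$ maps $\phi$ to a function bounded by
$C_\phi2^{-j(s+1)}\chi_K$. Therefore
\[
\sum_{Q\in\cQ_j}|\langle f_Q,\phi\rangle|
\le C_{f,\phi}\,2^{j(n+N+1)}2^{-j(s+1)}\le C_{f,\phi}\,2^{-j}.
\]
The identity follows from \eqref{tele}, because
$S_j^2f=(\theta*\theta)_{2^{-j}}*f\to f$ in $\cD'$.
\end{proof}

Thus $f_\cF=\sum_{Q\in\cF}f_Q$ is a distribution for every $\cF\subset\cQ$, and
the series may be regrouped freely. We call $\cF$ \emph{convex} if
\[
Q',Q''\in\cF,\quad Q\in\cQ,\quad 9Q''\subset9Q\subset9Q'
\qquad\Longrightarrow\qquad Q\in\cF .
\]
The reason for the factor $9$ is that, for dyadic cubes $P$ and $Q$,
\begin{equation}\label{nine}
\ell(P)<\ell(Q),\quad 3P\cap3Q\ne\emptyset
\qquad\Longrightarrow\qquad 9P\subset9Q .
\end{equation}
Indeed, in each coordinate, a point of $9P$ differs from a point of $3P\cap3Q$
by at most $6\ell(P)\le3\ell(Q)$.

\begin{lem}\label{convex}
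If $\cF$ is convex and $m(Q)\le\lambda$ for all $Q\in\cF$, then $f_\cF$ is a
bounded function and $\|f_\cF\|_\infty\le C\lambda$.
\end{lem}

\begin{proof}
Fix $J\ge j_0$ and $x\in\Rn$, and consider the sum of $f_Q(x)$ over the
$Q\in\cF$ of generation at most $J$. Only cubes with $x\in3Q$ contribute, and we
may assume that there are some. Among them let $Q'\in\cQ_a$ be a largest and
$Q''\in\cQ_b$ a smallest. Generations $a$ and $b$ contribute at most
$2\cdot3^n$ terms, each bounded by $C\lambda$ in view of \eqref{size}. If
$a<j<b$, then \emph{every} $Q\in\cQ_j$ with $x\in3Q$ satisfies
$9Q''\subset9Q\subset9Q'$ by \eqref{nine}, and so belongs to $\cF$. By
\eqref{tele}, these intermediate generations, if there are any, contribute
exactly
\[
S_b^2f(x)-S_{a+1}^2f(x).
\]
This is bounded by $C\lambda$, by \eqref{size} for $Q''$ and for $Q'$. Hence the
partial sums are bounded by $C\lambda$, uniformly in $x$ and $J$. Letting
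$J\to\infty$, we get $|\langle f_\cF,\phi\rangle|\le C\lambda\|\phi\|_{L^1}$ for
all $\phi\in\cD$, which is the assertion.
\end{proof}

\begin{prop}\label{decomp}
There are countably many cubes $R_{k,i}\in\cQ$ and functions $b_{k,i}$, where
$k\in\mathbb Z$, such that
\[
f=S_{j_0}^2f+\sum_{k,i}b_{k,i}
\]
in $\cD'$, in any order of summation, and
\begin{enumerate}
\item[\rm(i)] $|b_{k,i}|\le C2^k\chi_{9R_{k,i}}$, and
$\int b_{k,i}(x)x^\alpha dx=0$ for $|\alpha|\le s$;
\item[\rm(ii)] $\sum_{k,i}2^{kp}\chi_{R_{k,i}}\le(1-2^{-p})^{-1}(\MN f)^p$ for
every $p>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cA_k=\{Q\in\cQ:\ 2^k<m(Q)\le2^{k+1}\}$. A cube that lies in no $\cA_k$ has
$m(Q)=0$, hence $f_Q=0$. List the maximal cubes of $\cA_k$, for ordinary
inclusion, in any order as $R_{k,1},R_{k,2},\dots$. They are pairwise disjoint,
and each $Q\in\cA_k$ lies in one of them because sidelengths in $\cQ$ are
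bounded. So we may define, for $Q\in\cA_k$,
\[
\iota(Q)=\min\{i:\ 9Q\subset9R_{k,i}\},
\]
and put
\[
\cF_{k,i}=\{Q\in\cA_k:\ \iota(Q)=i\},\qquad b_{k,i}=f_{\cF_{k,i}} .
\]
The expansion of $f$ follows from Lemma \ref{abs}.

Each $\cF_{k,i}$ is convex. Indeed, let $Q',Q''\in\cF_{k,i}$ and
$9Q''\subset9Q\subset9Q'$. Then $m(Q')\le m(Q)\le m(Q'')$, so $Q\in\cA_k$; and
$\iota(Q'')\le\iota(Q)\le\iota(Q')$, so $\iota(Q)=i$. Lemma \ref{convex} now
gives $\|b_{k,i}\|_\infty\le C2^k$. All the terms $f_Q$ of $b_{k,i}$ vanish
outside $9R_{k,i}$, hence so does $b_{k,i}$. Testing the series against a
function in $\cD$ that equals $x^\alpha$ on $9R_{k,i}$ gives the moment
conditions. This proves (i).

For fixed $k$ the cubes $R_{k,i}$ are disjoint subsets of $\{\MN f>2^k\}$. So
the left side of (ii) at $x$ is at most the sum of $2^{kp}$ over the $k$ with
$2^k<\MN f(x)$, and (ii) follows.
\end{proof}

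\begin{rem}
The usual rule assigns $Q$ to the maximal cube that contains it. The resulting
families need not be convex in our sense: near a face of the maximal cube,
arbitrarily many generations can be incomplete. The label $\iota$ leaves at most
two incomplete generations at each point.
\end{rem}

\section{The atomic characterization of $h^p_{\w,N}(\Rn)$}

We can now prove \cite[Theorem 5.1]{ta}. It is stated there for
$N\ge N_{p,\w}$; the proof below covers $N\ge N_{p,\w}-2$.

\begin{thm}\label{main}
Let $\w\in A_\infty^{loc}$, $0<p\le1$ and $q_\w<q\le\infty$, and let $s$ and $N$
be integers not less than $\lfloor n(q_\w/p-1)\rfloor$. Then
\[
h^{p,q,s}_\w(\Rn)=h^p_{\w,N}(\Rn)=h^p_{\w,N_{p,\w}}(\Rn),
\]
and the three quasi-norms are equivalent.
\end{thm}

\begin{proof}
The second equality follows from the first, applied to $N$ and to $N_{p,\w}$. By
Theorem \ref{easy}, it remains to decompose a given $f\in h^p_{\w,N}(\Rn)$.
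Since $\MN f<\infty$ almost everywhere, Section 4 applies with
$\max\{s,n+N+1\}$ in place of $s$, and yields
\[
f=\sum_{Q\in\cQ_{j_0}}\chi_Q\,S_{j_0}^2f+\sum_{k,i}b_{k,i}.
\]
The first sum is locally finite, so the whole series converges in $\cD'$ in any
order.

For $Q\in\cQ_{j_0}$, the cube $2^{j_0}Q$ has volume $1$, so atoms on it need no
cancellation. By \eqref{size}, $\chi_QS_{j_0}^2f$ is
$\lambda_Q=Cm(Q)\,\w(2^{j_0}Q)^{1/p}$ times a $(p,\infty,s)_\w$-atom. By
Proposition \ref{decomp}(i), $b_{k,i}$ is
$\lambda_{k,i}=C2^k\w(9R_{k,i})^{1/p}$ times a $(p,\infty,s)_\w$-atom. All these
dilated cubes have sidelength at most $1$. Hence Lemma \ref{weights}(ii) and
Proposition \ref{decomp}(ii) give
\[
\sum_{Q\in\cQ_{j_0}}\lambda_Q^p+\sum_{k,i}\lambda_{k,i}^p
\le C\sum_{Q\in\cQ_{j_0}}m(Q)^p\w(Q)+C\sum_{k,i}2^{kp}\w(R_{k,i})
\le C\int_{\Rn}(\MN f)^p\w .
\]
Every $(p,\infty,s)_\w$-atom is a $(p,q,s)_\w$-atom. Therefore
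$f\in h^{p,q,s}_\w(\Rn)$ and $\|f\|_{h^{p,q,s}_\w}\le C\|f\|_{h^p_{\w,N}}$.
\end{proof}

\begin{rem}
The proof uses only bounded atoms on cubes of sidelength at most $1$. In
particular, the single atom can be omitted even when $\w(\Rn)<\infty$.
\end{rem}

\end{document}
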